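\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cVbar}{\overline{\mathcal{V}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\twomat}[4]{\left(\begin{matrix}#1&#2\\#3&#4\end{matrix}\right)}
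\newcommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Frames of least weight]{Vector valued modular forms and frames of least weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, elementary proof of the free-module theorem for vector valued modular forms in the generality obtained by Candelori and Franc: the representation of $\SL_2(\ZZ)$ and its exponents are arbitrary, and the sum and the congruence classes of the generating weights are determined. A geometric series produces a square matrix of modular forms with nonzero determinant, and the valence formula shows that the columns of such a matrix of least weight are free generators. Duality and the dimension formulae follow by inverting this matrix.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

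The free-module theorem is the basic structural result about vector valued modular forms. It says that the holomorphic forms for an $n$-dimensional representation $\rho$ of $\SL_2(\ZZ)$ make up a free module of rank $n$ over $\CC[E_4,E_6]$. Under various hypotheses on $\rho(T)$ it is due to Marks and Mason \cite{MM}, Knopp and Mason \cite{KM} and Gannon \cite{Gannon}. Candelori and Franc (\cite{CF}, Theorem 5.5 and Remark 5.6) proved it for every $\rho$ and every exponent matrix $L$. Their theorem also says that the generating weights add up to $12\Tr(L)$, and it gives their residues modulo $4$ and $6$. Their proof applies GAGA for stacks and the splitting of vector bundles on the weighted projective line $\PP(4,6)$ \cite{Meier}, and their dimension formulae come from Riemann-Roch for stacks \cite{Edidin}.

In this paper we prove the same theorem (Theorem \ref{t:free} below) directly on the upper half-plane. Apart from the classical theory of scalar forms of level one, the only tool is the Cauchy integral that solves $\partial u/\partial\bar z=g$ in the plane.

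There are two steps. In Section \ref{s:existence} we construct a \emph{frame}, by which we mean $n$ modular forms with nonzero determinant. This is the point at which earlier proofs call on a substantial theorem. Gannon uses R\"ohrl's solution of the Riemann-Hilbert problem, Saber and Sebbar \cite{SS} use Kodaira vanishing, and in \cite{CF} the existence of forms is supplied by GAGA. The proofs in \cite{MM} and \cite{KM}, and the recent direct proof of Li, Wang and Zhang \cite{LWZ} for $\rho(T)$ of finite order, rest on the convergence of Poincar\'e series. That requires estimates for the growth of $\rho$, and the estimates of \cite{KM} need the eigenvalues of $\rho(T)$ to have absolute value one. We cut the Poincar\'e series off, so that it becomes a locally finite sum and the growth of $\rho$ plays no role. The cutoff destroys holomorphy, but if a pole of high order is allowed at the cusp then a geometric series restores it.

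In Section \ref{s:free} we take a frame of least total weight. If its determinant had a zero, then a single division would lower the weight. Hence the frame is invertible everywhere, and all parts of the theorem can be read off from it. Freeness, the rank and the sum of the weights are thus obtained together, where \cite{LWZ} treats them one at a time. No Wronskian bound, finite-dimensionality statement or commutative algebra is needed along the way.

Several of the ideas are borrowed. Cut-off Poincar\'e series are standard in spectral theory (\cite{Iwaniec}, Chapter 3). Gaining a small factor from high order vanishing on nested discs is familiar from the proof that a compact Riemann surface has finite genus (\cite{Forster}, \S 14). Minimizing the weight is a modular version of the reduction by which Dedekind and Weber \cite{DW} split algebraic vector bundles on $\PP^1$; see also \cite{HM}, and see \cite{CF2} for a cohomological treatment of orbifold lines. The determinant of a set of generators is computed in \cite{Gannon}, Theorem 3.4, and for $\rho(T)$ of finite order our Lemma \ref{l:frames} is essentially contained in Theorem A of \cite{LWZ} and its proof. The contribution of this paper is the construction in Section \ref{s:existence} and the short route from there to the full theorem.

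In Section \ref{s:dimension} we deduce the Euler characteristic formula of \cite{CF}, as an exact dimension formula valid for all $\rho$ and $L$. It shows that the simplified formulae of \cite{CF}, Theorem 6.3, hold precisely when the dual of $\rho$ has no nonconstant holomorphic forms of weight at most zero. The positivity hypothesis stated there is not quite enough, as an example in Section \ref{s:examples} shows.

We fix the following notation. Let $\Gamma=\SL_2(\ZZ)$ and
\[
T=\twomat 1101,\qquad S=\twomat 0{-1}10,\qquad R=ST=\twomat 0{-1}11.
\]
The bottom row of $\gamma\in\Gamma$ is written $(c,d)$. For $\tau$ in the upper half-plane $\frakh$ we put $y=\mathrm{Im}(\tau)$ and $q=e^{2\pi i\tau}$, and $q^L=e^{2\pi i\tau L}$ for a matrix $L$. Periodic means invariant under $T$, and periodic functions are also regarded as functions of $q$. We set $\zeta=e^{2\pi i/3}$ and $\xi=e^{2\pi i/6}=1+\zeta$. Finally, $\rho\colon\Gamma\to\GL_n(\CC)$ is any representation, $\rho^\vee=(\rho^t)^{-1}$ is its dual, and $\rho=\rho^+\oplus\rho^-$ is its decomposition into the eigenspaces of $\rho(-I_2)$.

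\section{Vector valued modular forms}
\label{s:vvmf}

An \emph{exponent matrix} for $\rho$ is a matrix $L=L^+\oplus L^-$, compatible with the decomposition $\rho=\rho^+\oplus\rho^-$, such that $e^{2\pi iL}=\rho(T)$.\footnote{The compatibility is implicit in \cite{CF}: it is what makes the gluing map in Proposition 3.2 of that paper equivariant under $-I_2$.}

\begin{dfn}
For $k\in\ZZ$, let $M_{k,L}(\rho)$ be the space of holomorphic functions $F\colon\frakh\to\CC^n$ such that
\begin{equation}
\label{e:law}
F(\gamma\tau)=(c\tau+d)^k\rho(\gamma)F(\tau)\qquad(\gamma\in\Gamma),
\end{equation}
and such that the periodic function $q^{-L}F$ extends holomorphically to $q=0$. We write $F(\infty)$ for the value of $q^{-L}F$ at $q=0$, and we put $M_L(\rho)=\bigoplus_kM_{k,L}(\rho)$.
\end{dfn}

These are the global sections of the bundles $\cVbar_{k,L}(\rho)$ of \cite{CF}. They form a graded module over the ring $M(1)=\bigoplus_k M_k(1)=\CC[E_4,E_6]$ of scalar modular forms.

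Choose representatives $p$ for the $\Gamma$-orbits in $\frakh$, with $i$ and $\zeta$ among them, and add the point $p=\infty$. To each $p$ attach the following data:
\[
\begin{array}{c|c|c|c}
p&\gamma_p&e_p&\theta_p\\
\hline
i&S&4&E_6\\
\zeta&R&6&E_4\\
\text{all others}&-I_2&2&E_6(p)^2E_4^3-E_4(p)^3E_6^2
\end{array}
\]
The valence formula (\cite{Serre}, Chapter VII, \S 3) says that a nonzero $f\in M_k(1)$ satisfies $\sum_p(24/e_p)\ord_p(f)=k$. Now $\theta_p$ is a nonzero form of weight $24/e_p$ that vanishes at $p$. Therefore it has simple zeros along the orbit of $p$, and no other zeros in $\frakh\cup\{\infty\}$. In particular this applies to $\Delta=\theta_\infty/1728=q+\cdots$.

\begin{lem}
\label{l:local}
Let $F\in M_{k,L}(\rho)$. Then
\begin{enumerate}
\item $\rho(\gamma_p)F(p)=e^{-2\pi ik/e_p}F(p)$;
\item if $F(p)=0$, then $F/\theta_p\in M_{k-24/e_p,L}(\rho)$.
\end{enumerate}
\end{lem}

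\begin{proof}
For (1), take $\gamma=\gamma_p$ in \eqref{e:law}. The value of $c\tau+d$ at $p$ is $i$, $\xi$ or $-1$, and at $\infty$ we use that $\rho(-I_2)$ commutes with $L$. For (2), note that $F$ vanishes along the whole orbit of $p$, by \eqref{e:law}.
\end{proof}

\begin{dfn}
A \emph{frame} for $(\rho,L)$ is a square matrix $\Phi=(F_1,\ldots,F_n)$ with columns $F_j\in M_{k_j,L}(\rho)$ whose determinant is not identically zero. Its \emph{weight} is $\wt(\Phi)=\sum_jk_j$. It is \emph{invertible} if $\Phi(p)=(F_1(p),\ldots,F_n(p))$ is invertible for every $p\in\frakh\cup\{\infty\}$.
\end{dfn}

A frame satisfies
\begin{equation}
\label{e:frame}
\Phi(\gamma\tau)=\rho(\gamma)\,\Phi(\tau)\diag\left((c\tau+d)^{k_1},\ldots,(c\tau+d)^{k_n}\right),
\end{equation}
so invertibility need only be checked at the chosen representatives.

\begin{lem}
\label{l:frames}
Every frame $\Phi$ satisfies $\wt(\Phi)\geq12\Tr(L)$. If $\Phi$ is invertible then equality holds, and the columns of $\Phi$ are a basis of $M_L(\rho)$ over $M(1)$.
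\end{lem}

\begin{proof}
Since $\Gamma$ is generated by $S$ and $R$, of orders $4$ and $6$, the character $(\det\rho)^{12}$ is trivial. Evaluating it at $T$ shows that $m=12\Tr(L)$ is an integer. By \eqref{e:frame},
\[
(\det\Phi)^{12}\Delta^{-m}=\det(q^{-L}\Phi)^{12}\,(q/\Delta)^m
\]
is a nonzero element of $M(1)$ of weight $12(\wt(\Phi)-m)$, and it vanishes exactly where $\Phi(p)$ is singular. The claims about $\wt(\Phi)$ follow from the valence formula.

Now let $\Phi$ be invertible and let $F\in M_{k,L}(\rho)$. The unique solution of $F=\sum_ja_jF_j$ is the vector $(a_j)=\Phi^{-1}F=(q^{-L}\Phi)^{-1}(q^{-L}F)$. It is holomorphic on $\frakh$ and at $q=0$, and so $a_j\in M_{k-k_j}(1)$ by \eqref{e:law} and \eqref{e:frame}.
\end{proof}

\section{Existence of frames}
\label{s:existence}

We use the following standard fact (\cite{Forster}, Lemma 13.1). If $g$ is a smooth function of compact support on $\CC$, and $dA$ is Lebesgue measure, then
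\[
\cC g(q)=\frac1\pi\int_\CC\frac{g(z)}{q-z}\,dA(z)
\]
is smooth and $\dbar(\cC g)=g\,d\bar q$. In particular $\cC g$ is holomorphic off the support of $g$.

\begin{prop}
\label{p:existence}
Every pair $(\rho,L)$ has a frame.
\end{prop}

\begin{proof}
A direct sum of frames is a frame, so we may assume that $\rho(-I_2)=(-1)^kI_n$ with $k=0$ or $1$. Then $\Gamma$ acts on the right on smooth $n\times n$ matrix valued functions and $(0,1)$-forms on $\frakh$ by $u|\gamma=(c\tau+d)^{-k}\rho(\gamma)^{-1}\gamma^*u$. This action commutes with $\dbar$, and if $u$ is periodic then $q^Lu$ is fixed by $\Gamma_\infty=\langle-I_2,T\rangle$.

\emph{Cut-off Poincar\'e series.} For a periodic function or form $u$ supported in $y\geq1/4$, put
\[
P(u)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(q^Lu)|\gamma.
\]
Since $\mathrm{Im}(\gamma\tau)=y/|c\tau+d|^2$, this sum is locally finite, and it reduces to the single term $q^Lu$ when $y>4$. Thus $P(u)$ is smooth and $\Gamma$-invariant, and $\dbar P(u)=P(\dbar u)$.

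Fix a smooth function $\psi$ of $y$ that is $0$ for $y\leq1/4$ and $1$ for $y\geq1/2$. Fix another, $\varphi_0$, that is $0$ for $y\leq3/4$ and positive for $y>3/4$. Every orbit meets $y\geq\sqrt3/2>3/4$, so we may define $\varphi=\varphi_0/\sum_\gamma\varphi_0\circ\gamma$, the sum again being over $\Gamma_\infty\backslash\Gamma$. Then $\psi\varphi=\varphi$ and $\sum_\gamma\varphi\circ\gamma=1$, whence
\begin{equation}
\label{e:unity}
P(\varphi q^{-L}\omega)=\omega\quad\text{for every $\Gamma$-invariant $\omega$.}
\end{equation}

\emph{A contraction.} Let $\cB$ be the Banach space of bounded, periodic, holomorphic matrix valued functions on the strip $0<y<2/3$, with the supremum norm. For $h\in\cB$ the form $h\,\dbar\psi$ is supported in $1/4\leq y\leq1/2$, and we extend it by zero to $\frakh$. Define $g_h$ by
\[
g_h\,d\bar q=\varphi q^{-L}P(h\,\dbar\psi).
\]
The right side is periodic and supported in $3/4\leq y\leq4$. Hence $g_h$ is a smooth function of $q\in\CC$ supported in the annulus $e^{-8\pi}\leq|q|\leq r$, where $r=e^{-3\pi/2}$. On the compact rectangle $[0,1]\times[3/4,4]$ only a fixed finite set of terms of $P$ contributes, so $\sup|g_h|\leq C\|h\|$ for a constant $C$ independent of $h$.

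For an integer $N\geq0$ and $q\neq0$ put
\[
Kh(q)=q^{-N}\,\cC(z^Ng_h)(q)=\frac1\pi\int_{|z|\leq r}\left(\frac zq\right)^N\frac{g_h(z)}{q-z}\,dA(z),
\]
so that $\dbar(Kh)=g_h\,d\bar q$. On the strip we have $|q|>s$, where $s=e^{-4\pi/3}>r$. There $Kh$ is holomorphic, and
\[
|Kh|\leq\frac{Cr^2}{s-r}\left(\frac rs\right)^N\|h\|.
\]
Fix $N$ so large that $K$ has norm less than $1$ as a linear operator on $\cB$.

\emph{The frame.} The geometric series $h=\sum_{j\geq0}(-K)^j(q^{-N-1}I_n)$ converges in $\cB$. The smooth function
\[
u=q^{-N-1}I_n-Kh
\]
is defined on all of $\frakh$, and it agrees with $h$ on the strip. Therefore
\[
\dbar(\psi u)=h\,\dbar\psi-\psi g_h\,d\bar q=h\,\dbar\psi-\varphi q^{-L}P(h\,\dbar\psi).
\]
Applying $P$ and using \eqref{e:unity} gives $\dbar P(\psi u)=0$. So $P(\psi u)$ is holomorphic and $\Gamma$-invariant. For $y>4$ it equals $q^Lu=q^{L}q^{-N-1}(I_n+O(q))$. Hence the columns of $\Phi=\Delta^{N+1}P(\psi u)$ lie in $M_{k+12(N+1),L}(\rho)$, and $\Phi(\infty)=I_n$.
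\end{proof}

\section{Least weight and the free-module theorem}
\label{s:free}

Let $\alpha_s$ be the multiplicity of $i^s$ as an eigenvalue of $\rho(S)$, and let $\beta_r$ be the multiplicity of $\xi^r$ as an eigenvalue of $\rho(R)$.

\begin{thm}[\cite{CF}, Theorem 5.5 and Remark 5.6]
\label{t:free}
Let $\rho\colon\SL_2(\ZZ)\to\GL_n(\CC)$ be any representation and let $L$ be any exponent matrix for $\rho$.
\begin{itemize}
\item[(i)] The module $M_L(\rho)$ is free of rank $n$ over $M(1)$. Frames of least weight exist and are invertible, and the columns of any one of them form a basis.
\item[(ii)] The weights $k_1,\ldots,k_n$ of a homogeneous basis satisfy $\sum_jk_j=12\Tr(L)$. Exactly $\alpha_s$ of them are congruent to $-s$ modulo $4$, and exactly $\beta_r$ of them are congruent to $-r$ modulo $6$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{p:existence} and Lemma \ref{l:frames} there is a frame $\Phi=(F_1,\ldots,F_n)$ of least weight. Let $k_j$ be the weight of $F_j$, and suppose that some $\Phi(p)$ is singular. The eigenspaces of $\rho(\gamma_p)$ are independent, so by Lemma \ref{l:local}(1) there is a relation
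\[
\sum_{j\in J}c_jF_j(p)=0,\qquad J\neq\emptyset,\quad c_j\in\CC^\times,
\]
in which all the $k_j$ are congruent modulo $e_p$. Choose $l\in J$ with $k_l$ largest. Put $\epsilon=0$ if $p=i$ or $\zeta$, and $\epsilon=4$ otherwise.

For each $j\in J$ there is a monomial in $E_4$ and $E_6$ of weight $k_l-k_j+\epsilon$ that does not vanish at $p$. Indeed, take a power of $E_4$ if $p=i$ and a power of $E_6$ if $p=\zeta$. In the remaining case the weight is even and at least $4$, and any monomial of that weight will do. Let $a_j$ be the multiple of this monomial with $a_j(p)=c_j$. By Lemma \ref{l:local}(2),
\[
G=\frac1{\theta_p}\sum_{j\in J}a_jF_j
\]
lies in $M_L(\rho)$, and its weight is $k_l+\epsilon-24/e_p<k_l$. Replacing $F_l$ by $G$ multiplies $\det\Phi$ by the nonzero function $a_l/\theta_p$. This gives a frame of smaller weight, a contradiction.

Thus $\Phi$ is invertible, and Lemma \ref{l:frames} gives (i) and the value of $\sum_jk_j$. By Lemma \ref{l:local}(1),
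\begin{equation}
\label{e:eigen}
\Phi(i)^{-1}\rho(S)\Phi(i)=\diag(i^{-k_j}),\qquad\Phi(\zeta)^{-1}\rho(R)\Phi(\zeta)=\diag(\xi^{-k_j}),
\end{equation}
which gives the congruences. Finally, all homogeneous bases have the same weights, namely the degrees in the graded vector space $M_L(\rho)/(E_4,E_6)M_L(\rho)$.
\end{proof}

\begin{rmk}
\label{r:split}
In the language of \cite{CF}, an invertible frame is an isomorphism of vector bundles $\bigoplus_j\cO(k-k_j)\cong\cVbar_{k,L}(\rho)$, given by $\Phi$ over $\frakh$ and by $q^{-L}\Phi$ over the $q$-disc. So the splitting of these bundles has been proved as well.
\end{rmk}

\section{Dimension formulae}
\label{s:dimension}

The matrix $L^*=I_n-L^t$ is an exponent matrix for $\rho^\vee$. With $\pm$ denoting the sign of $(-1)^k$, put
\[
\chi_{k,L}(\rho)=\frac{(k+5)\dim\rho^\pm}{12}+\frac{i^k\Tr\rho^\pm(S)}{4}+\frac{\xi^k\Tr\rho^\pm(R)}{3(1-\zeta)}+\frac{\zeta^k\Tr\rho^\pm(R^2)}{3(1-\zeta^{-1})}-\Tr(L^\pm).
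\]

\begin{thm}[Dimension formula]
\label{t:dimension}
For all $\rho$, $L$ and $k$,
\[
\dim M_{k,L}(\rho)-\dim M_{2-k,L^*}(\rho^\vee)=\chi_{k,L}(\rho).
\]
\end{thm}

\begin{proof}
We begin with the scalar case. For even $w$ let
\[
\nu(w)=\frac{w+5}{12}+\frac{i^w}4+\frac{\xi^w}{3(1-\zeta)}+\frac{\zeta^w}{3(1-\zeta^{-1})}.
\]
The last two terms add up to $\frac13,-\frac13,0$ for $w\equiv0,2,4\pmod6$. So $\nu$ takes the values $1,0,1,1,1,1$ at $w=0,2,\ldots,10$, and it satisfies $\nu(w+12)=\nu(w)+1$ and $\nu(-10-w)=-\nu(w)$. The classical dimension formula thus reads $\dim M_w(1)=\max(0,\nu(w))$, and consequently
\[
\dim M_w(1)-\dim M_{-10-w}(1)=\nu(w).
\]

In general we may assume $\rho(-I_2)=(-1)^kI_n$, since the other summand of $\rho$ contributes to neither side. Let $\Phi$ be an invertible frame. Its weights $k_j$ have the parity of $k$. By \eqref{e:frame} and the identity
\[
q^{-L^*}\Delta\,(\Phi^t)^{-1}=(\Delta/q)\left((q^{-L}\Phi)^t\right)^{-1},
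\]
the matrix $\Delta\,(\Phi^t)^{-1}$ is an invertible frame for $(\rho^\vee,L^*)$, with weights $12-k_j$. By Lemma \ref{l:frames} the left side of the formula is
\[
\sum_j\left(\dim M_{k-k_j}(1)-\dim M_{-10-(k-k_j)}(1)\right)=\sum_j\nu(k-k_j).
\]
This equals $\chi_{k,L}(\rho)$, by \eqref{e:eigen} and the identity $\sum_jk_j=12\Tr(L)$.
\end{proof}

\begin{rmk}
For line bundles one has $h^1(\cO(w))=\dim M_{-10-w}(1)$ (\cite{Meier}, \S 2). By Remark \ref{r:split}, the last display is therefore the Euler characteristic of $\cVbar_{k,L}(\rho)$. This recovers \cite{CF}, Corollary 6.2.
\end{rmk}

Let $L_0$ and $L_1$ be the exponent matrices whose eigenvalues have real parts in $[0,1)$ and in $(0,1]$, respectively. Both are polynomials in $\rho(T)$. The spaces of \emph{holomorphic forms} and \emph{cusp forms} are $M_k(\rho)=M_{k,L_0}(\rho)$ and $S_k(\rho)=M_{k,L_1}(\rho)$. Since $L_1-L_0$ is a projection commuting with $L_0$, we have $S_k(\rho)\subseteq M_k(\rho)$.

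\begin{cor}
\label{c:dimension}
The formulae
\[
\dim M_k(\rho)=\begin{cases}\chi_{1,L_0}(\rho)+\dim S_1(\rho^\vee)&k=1,\\ \chi_{k,L_0}(\rho)&k\geq2,\end{cases}
\]
and
\[
\dim S_k(\rho)=\begin{cases}\chi_{1,L_1}(\rho)+\dim M_1(\rho^\vee)&k=1,\\ \chi_{2,L_1}(\rho)+\dim(\rho^\vee)^\Gamma&k=2,\\ \chi_{k,L_1}(\rho)&k\geq3,\end{cases}
\]
all hold if and only if every holomorphic form of weight at most $0$ for $\rho^\vee$ is constant. This is so whenever $\rho$ is unitarizable, and in particular when it has finite image.
\end{cor}

\begin{proof}
The operation $L\mapsto L^*$ exchanges the two intervals, so Theorem \ref{t:dimension} gives
\begin{align*}
\dim M_k(\rho)&=\chi_{k,L_0}(\rho)+\dim S_{2-k}(\rho^\vee),\\
\dim S_k(\rho)&=\chi_{k,L_1}(\rho)+\dim M_{2-k}(\rho^\vee).
\end{align*}
For any representation, a nonzero constant $v$ satisfies \eqref{e:law} exactly when $k=0$ and $v$ is invariant. Then $L_0v=0$ and $L_1v=v$, so $v$ is a holomorphic form but not a cusp form. The equivalence follows.

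Now let $F$ be a holomorphic form of weight $k\leq0$ for a unitary representation. In an orthonormal basis with $L_0=\diag(\lambda_j)$ we have $|F|^2=\sum_j|q|^{2\lambda_j}|f_j(q)|^2$ with $\lambda_j\geq0$ and $f_j$ holomorphic. This function is continuous and subharmonic on $|q|<1$. Every $\tau$ is equivalent to some $\tau'$ with $y'\geq\max(y,\sqrt3/2)$, and the invariance of $y^k|F|^2$ gives $|F(\tau)|\leq|F(\tau')|$. So $|F|^2$ attains its maximum inside the disc, and is constant. Its Laplacian in $\tau$ is $4|F'|^2$, so $F$ is constant.
\end{proof}

\section{Examples}
\label{s:examples}

\begin{ex}
\label{x:two}
The modular derivative $DF=\frac1{2\pi i}F'-\frac k{12}E_2F$ maps $M_{k,L}(\rho)$ into $M_{k+2,L}(\rho)$. Let $\rho$ be irreducible of dimension two and let $F\in M_{k,L}(\rho)$ be nonzero. The components of $F$ are linearly independent, so their Wronskian is nonzero and $(F,DF)$ is a frame. Lemma \ref{l:frames} then gives Mason's bound \cite{Mason}
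\[
2k+2\geq12\Tr(L).
\]
For the inclusion $\Gamma\subset\GL_2(\CC)$ the matrix $L_0$ is nilpotent, and $F=(\tau,1)^t$ has weight $-1$. The frame $(F,DF)$ has the least possible weight, so $F$ and $DF$ are free generators.
\end{ex}

\begin{ex}
In \cite{CF} a representation is called \emph{positive} if none of its twists by characters has a nonzero holomorphic form of negative weight. Theorem 6.3 of that paper states the formulae of Corollary \ref{c:dimension} for all positive $\rho$. To see that more is needed, let $\lambda=e^{2\pi i(7/8)}$ and $\mu=e^{2\pi i(23/24)}$, and set
\[
\rho(S)=\twomat0110,\qquad\rho(R)=\twomat0\mu\lambda\xi.
\]
The second matrix has trace $1+\zeta$ and determinant $\zeta$, hence order $3$. So this defines a representation of $\Gamma/\{\pm I_2\}\cong\ZZ/2*\ZZ/3$, with $\rho(T)=\stwomat\lambda\xi0\mu$.

Characters of $\Gamma$ take twelfth roots of unity as values, and neither $\lambda$ nor $\mu$ is one. Hence $\rho$ is irreducible, and for every twist of $\rho$ the eigenvalues of $L_0$ lie in $(0,1)$. The bound of Example \ref{x:two} gives $k>-1$ for each twist, so $\rho$ is positive. However,
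\[
\chi_{2,L_0}(\rho)=\frac76+0-\frac13-\frac{11}6=-1,
\]
which is not a dimension. In fact $M_2(\rho)=0$ by the same bound, and Theorem \ref{t:dimension} shows that $\dim S_0(\rho^\vee)=1$.
\end{ex}

\end{document}
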